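\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\Gr}{\mathcal{G}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\title{The basic invariant of hypergraphs and its roots: a converse to the reciprocity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In arXiv:1806.08546 Aval, Karaboghossian and Tanasa prove a reciprocity theorem for the basic invariant $\chi_H$ of the Hopf monoid of hypergraphs. Their theorem fixes the sign of $\chi_H$ on negative integers. We prove a converse: a monic rational function over $\Q$ is a quotient $\chi_H/\chi_{H'}$ if and only if it obeys this sign rule. In particular, the roots of basic invariants are exactly the algebraic numbers other than the negative integers. We also show that the sign rule is the only constraint on the non-integer roots of $\chi_H$ in a large disc. Edges of cardinality two and three suffice for all these results. Finally, we apply them to generalized permutahedra, to posets and to other characters.
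\end{abstract}

\section{Introduction}

A character on a Hopf monoid gives rise to a polynomial invariant, and the antipode governs the values of this invariant on negative integers. Aguiar and Ardila \cite{AA} used this mechanism to unify the reciprocity theorems for graphs, posets and matroids. Aval, Karaboghossian and Tanasa \cite{AKT} studied the case of hypergraphs. They showed that the basic invariant $\chi_H(n)$ counts the colorings in which every edge has a single vertex of maximal color, and that $\chi_H(-n)$ counts, up to sign, compatible pairs of acyclic orientations and colorings. This generalizes a theorem of Stanley \cite{Sta}. Other proofs and extensions were later given by Karaboghossian \cite{Kar} and Rehberg \cite{Reh}.

It is then natural to ask how much of the theory of chromatic polynomials extends to $\chi_H$. Much of this theory is about roots. Chromatic roots are algebraic integers and avoid the intervals $(-\infty,0)$, $(0,1)$ and $(1,32/27]$ \cite{Jac}. They are dense in $[32/27,\infty)$ \cite{Tho} and in the complex plane \cite{Sok2}, but they are bounded in terms of the maximum degree \cite{Sok1}. Cameron and Morgan \cite{CM} ask which algebraic integers occur; they and Bohn \cite{Boh} obtain the quadratic and the cubic ones up to translation by an integer. For the polynomial counting hypergraph colorings without monochromatic edge, which is a different invariant, Zhang and Dong \cite{ZD} showed that every integer is a root and that the real roots are dense. We know of no earlier study of the roots of $\chi_H$.

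In this paper we show that reciprocity accounts for everything. The quotients $\chi_H/\chi_{H'}$ are exactly the monic rational functions having the sign that reciprocity dictates on negative integers (Theorem \ref{quotient}). Thus every polynomial which counts a non-empty family of objects on each negative integer is, up to a constant, a quotient of two basic invariants. Another consequence is the complete list of the roots: every algebraic number occurs, except the negative integers (Corollary \ref{roots}). We then determine which configurations of roots can be isolated in arbitrarily large discs (Theorem \ref{local}).

The proofs have three steps. We first construct hypergraphs whose invariant has a factor depending \emph{linearly} on a list of gadgets. Some of these gadgets produce Bernoulli polynomials, which oscillate strongly except at the integers; this is why only integers give an obstruction. Lastly, we move the roots of a polynomial by small steps inside a convex set. Attaching vertices to a large clique in order to isolate one factor is a method of \cite{CM,Boh}, and weighted gadgets are a standard tool for Tutte polynomials, see \cite{Sok2,GJ}. The passage from a cone to exact algebraic values is in the spirit of the work of Salez on tree eigenvalues \cite{Sal}. Theorem \ref{quotient} can be compared with Poincar\'e's theorem \cite{Poi} that a polynomial positive on $[0,\infty)$ is a quotient of polynomials with non-negative coefficients.

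\section{Definitions and reminders}
\subsection{Hypergraphs and reciprocity}

A \textit{hypergraph} $H$ over a finite set $I$ is a collection of non-empty subsets of $I$, its \textit{edges}. We say that $H$ is \textit{small} if it has no repeated edge and all its edges have cardinality 2 or 3. A \textit{coloring} with $[n]=\{1,\dots,n\}$ is a map $I\to[n]$. It is \textit{valid} if in each edge the largest color is taken by exactly one vertex. For a graph, valid means proper.

An \textit{orientation} chooses a vertex $f(e)$ in each edge $e$. It is \textit{acyclic} if the arcs $v\to f(e)$, for $v\in e\setminus\{f(e)\}$, form no directed cycle. It is \textit{compatible} with a coloring if each $f(e)$ has the largest color of $e$. We write $\chi_H$ for the basic invariant, denoted $\chi_I(H)$ in \cite{AKT}. The next theorem may be taken as its definition.

\begin{theorem}[Section 3 of \cite{AKT}]
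\label{akt}
For a hypergraph $H$ over $I$ and an integer $n\geq1$, the value at $n$ of the polynomial $\chi_H$ is the number of valid colorings with $[n]$. Moreover $(-1)^{|I|}\chi_H(-n)$ is the number of compatible pairs of an acyclic orientation and a coloring with $[n]$.
\end{theorem}

The polynomial $\chi_H$ has rational coefficients. It is monic of degree $|I|$, because injective colorings are valid, and it is multiplicative on disjoint unions. Any total order on $I$ gives an acyclic orientation, which is compatible with the constant colorings. Hence $(-1)^{|I|}\chi_H(-n)>0$.

\begin{definition}
A rational function $\varphi=P/P'$ with $P,P'\in\Q[x]$ monic is said to be \textit{monic}, of degree $\deg P-\deg P'$. It is \textit{admissible} if moreover it has no pole at a negative integer and
$$(-1)^{\deg\varphi}\varphi(-n)>0\qquad\text{for every integer } n\geq1.$$
A \textit{clique factor} is a finite product $\prod_{j\geq0}(x-j)^{e_j}$ with $e_j\in\Z$.
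\end{definition}

Admissible functions form a multiplicative group which contains every $\chi_H$. A monic polynomial of $\Q[x]$ is admissible if and only if it has no negative integer root and has an even number of roots, counted with multiplicity, in each interval $(-n-1,-n)$ with $n\geq1$.

\begin{example}
\label{basic}
The complete graph $K_m$ has invariant $(x)_m=x(x-1)\cdots(x-m+1)$. The cycle of length 4 has invariant $x(x-1)(x^2-3x+3)$. A single edge of cardinality 3 has invariant $x(x-1)(x-\frac12)$. The polynomials $x+\frac12$ and $(x+\frac43)(x+\frac53)$ are admissible, while $x+\frac32$ is not.
\end{example}

\subsection{A useful estimate}

For $k\geq0$, let $F_k$ be the polynomial such that $F_k(n)=\sum_{u=0}^{n-1}u^k$ for $n\geq 1$, with $0^0=1$. It has degree $k+1$ and satisfies $F_k(0)=0$ and $F_k(x+1)-F_k(x)=x^k$. Let $T_k(x)$ be
$$-\sin2\pi x,\qquad \cos2\pi x-1,\qquad \sin2\pi x,\qquad 1-\cos2\pi x,$$
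according as $k\equiv0,1,2,3 \pmod 4$. The following estimate on Bernoulli polynomials is classical, see \cite{Dil}.

\begin{lemma}
\label{bernoulli}
As $k\to\infty$ we have, uniformly on compact subsets of $\mathbb{C}$,
$$F_k(x)=\frac{2\,k!}{(2\pi)^{k+1}}\bigl(T_k(x)+o(1)\bigr).$$
\end{lemma}

\begin{proof}
We have $\sum_k F_k(x)t^k/k!=(e^{xt}-1)/(e^t-1)$. In the disc $|t|\leq3\pi$ this function of $t$ has at most simple poles at $\pm2\pi i$, with residues $e^{\pm2\pi ix}-1$, and no other singularity. Cauchy's formula gives
$$\frac{F_k(x)}{k!}=-\frac{e^{2\pi ix}-1}{(2\pi i)^{k+1}}-\frac{e^{-2\pi ix}-1}{(-2\pi i)^{k+1}}+O\bigl((3\pi)^{-k}\bigr),$$
and the first two terms add up to $2T_k(x)/(2\pi)^{k+1}$.
\end{proof}

\section{A converse to the reciprocity theorem}

We begin with the hypergraphs that we will use. They are assembled from two kinds of gadgets.

\begin{definition}
A \textit{gadget} consists of a vertex $c$, its \textit{pivot}, and of three disjoint sets of further vertices $B$, $B'$ and $O$, of cardinalities $b$, $r$ and $k$. Its \textit{core} is $\{c\}\cup B\cup B'$ and the elements of $O$ are its \textit{outer} vertices. Some vertices are \textit{marked}, and the gadget has a \textit{weight} in $\Q(x)$, according to one of the following rules.
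\begin{itemize}
\item \textit{First kind}. Here $b,r,k\geq0$, the marked vertices are those of $B'$, and the weight is
$$\alpha_{b,r,k}(x)=\frac1{r+1}\left(\frac{x-b-1}{x-b-2}\right)^k-(b+r+1).$$
\item \textit{Second kind}. Here $b\geq0$, $r=0$ and $k\geq1$, the marked vertices are those of $O$, and the weight is
$$\beta_{b,k}(x)=\frac{F_k(x-b)}{(x-b)(x-b-2)^k}-(b+1).$$
\end{itemize}
Given gadgets $\gamma_1,\dots,\gamma_N$ on disjoint vertex sets, the hypergraph $H(\gamma_1,\dots,\gamma_N)$ has all their vertices and one more vertex $z$. Its edges are:
\begin{itemize}
\item the pairs of core vertices, from the same gadget or not,
\item the pairs $\{z,v\}$ where $v\neq z$ is not a pivot,
\item in each gadget, the pairs $\{o,v\}$ with $o\in O$ and $v\in\{c\}\cup B$,
\item in each gadget, the triples $\{z,c,v\}$ with $v$ marked.
\end{itemize}
\end{definition}

This hypergraph is small. Every weight is bounded at infinity, and its only possible pole is the integer $b+2$. The constant $-1=\alpha_{1,0,0}$ is a weight.

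\begin{proposition}
\label{linear}
Let $\gamma_i$ have parameters $b_i,r_i,k_i$ and weight $w_i$. Put $H=H(\gamma_1,\dots,\gamma_N)$ and $m=\sum_i(b_i+r_i+1)$. Then
$$\chi_H(x)=(x)_m\prod_{i=1}^N(x-b_i-2)^{k_i}\cdot\Bigl(x+\sum_{i=1}^Nw_i(x)\Bigr).$$
\end{proposition}

\begin{proof}
Let $n$ be large and put $\Delta=\prod_i(n-b_i-2)^{k_i}$. The $m$ core vertices form a clique, so they receive distinct colors. The color of $z$ is either absent from this clique or equal to that of exactly one pivot. A marked vertex $v$ is adjacent to $z$ and to its pivot $c$. Thus, when all pairs are properly colored, the triple $\{z,c,v\}$ violates validity exactly when $z$ and $c$ have the same color and $v$ has a smaller one.

If $z$ has a color absent from the clique, the triples impose nothing and each outer vertex of $\gamma_i$ has $n-b_i-2$ possible colors. This gives $(n)_m(n-m)\Delta$ valid colorings.

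Suppose now that $z$ has the color of the pivot $c$ of $\gamma_i$, and write $b,r,k$ for $b_i,r_i,k_i$. The outer vertices of the other gadgets have the same number of choices as before. So this case gives $(n)_m\Delta\,y_i$ valid colorings, where $(n-b-2)^ky_i$ is the average number of valid ways to color the outer vertices of $\gamma_i$. The average is over the injective colorings of the core of $\gamma_i$, and a coloring which violates a triple counts for 0.
\begin{itemize}
\item For the first kind, $c$ must have the smallest color in $\{c\}\cup B'$, which has probability $1/(r+1)$. Each outer vertex then has $n-b-1$ possible colors.
\item For the second kind, each outer vertex has $u$ possible colors, where $u$ is the number of colors larger than that of $c$ and not used on $B$. Given the colors of $B$, the number $u$ is uniform in $\{0,\dots,n-b-1\}$. The average of $u^k$ is therefore $F_k(n-b)/(n-b)$.
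\end{itemize}
In both cases $y_i=w_i(n)+b_i+r_i+1$. The total is $(n)_m\Delta\,(n-m+\sum_iy_i)$, as claimed.
\end{proof}

\begin{example}
A single gadget of weight $\beta_{0,1}=\frac{x-1}{2(x-2)}-1$ gives the hypergraph $\{\{z,o\},\{c,o\},\{z,c,o\}\}$, with invariant $x(x-2)(x+\beta_{0,1})=x(x-1)(x-\frac32)$.
\end{example}

We now need to know which functions are sums of weights. Let us first single out a weight which is positive at 0.

\begin{lemma}
\label{star}
There is $k_*\geq1$ such that $w_*=\beta_{0,k_*}$ satisfies $w_*(0)>0$, $w_*(1)<0$ and $w_*(-n)<0$ for every integer $n\geq1$.
\end{lemma}

\begin{proof}
For every $k\geq 1$ we have $F_k(1)=0$ and $F_k(-n)=-\sum_{v=1}^n(-v)^k$. Hence
$$\beta_{0,k}(1)=-1,\qquad \beta_{0,k}(-n)=\frac1n\sum_{v=1}^n\Bigl(\frac v{n+2}\Bigr)^k-1<0.$$
For $k\equiv2\pmod4$ we have $\beta_{0,k}(0)=F_k'(0)/2^k-1$. The estimate of Lemma \ref{bernoulli} is locally uniform, so it can be differentiated, and $F_k'(0)\sim2\,k!/(2\pi)^k$. Thus $\beta_{0,k}(0)>0$ for large $k$ in this class.
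\end{proof}

For an integer $R\geq2$, let $D$ be the closed disc $|x|\leq R+\frac12$. Let $\Hol$ be the real Banach algebra of the functions which are continuous on $D$, holomorphic inside $D$ and real on the real axis, with the supremum norm $\|\cdot\|$. Real polynomials are dense in $\Hol$. A weight is called \textit{remote} if it has no pole in $D$. The next lemma is the crux of the paper.

\begin{lemma}
\label{approx}
Every function of $\Hol$ which vanishes at all the integers of $D$ is a uniform limit of non-negative linear combinations of remote weights.
\end{lemma}

\begin{proof}
Let $\mathcal{C}\subseteq\Hol$ be the closed convex cone generated by the remote weights. Fix a real number $\lambda\geq18$, so that $\lambda>2\pi e$, and fix a residue class modulo 4. For each large $b$, choose $k$ in this class with $|k-\lambda b|\leq4$. Since $F_k(x-b)=F_k(x)-\sum_{j=1}^b(x-j)^k$, we have
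$$\beta_{b,k}(x)=\frac{F_k(x)}{(x-b)(x-b-2)^k}-\frac1{x-b}\sum_{j=1}^b\left(\frac{x-j}{x-b-2}\right)^k-(b+1).$$
For $x\in D$ and $b\geq2R+1$, we have $|x-b|\geq b/2$ and $|x-j|\leq|x-b-2|$ for $1\leq j\leq b$. So the last two terms are $O(b)$. By Lemma \ref{bernoulli}, the first term is
$$(-1)^{k+1}\Lambda_b\,\bigl(T_k(x)+o(1)\bigr)\Bigl(1-\frac xb\Bigr)^{-1}\Bigl(1-\frac x{b+2}\Bigr)^{-k},\qquad \Lambda_b=\frac{2\,k!}{(2\pi)^{k+1}\,b\,(b+2)^k}.$$
From $k!\geq(k/e)^k$ we get $\Lambda_b\geq\frac1{\pi b}\bigl(\frac{k}{2\pi e(b+2)}\bigr)^k$, which grows exponentially with $b$. Consequently $\beta_{b,k}/\Lambda_b$ converges uniformly on $D$ to $(-1)^{k+1}T_k(x)e^{\lambda x}$.

Letting the residue class vary, we find that $\mathcal{C}$ contains $\pm S(x)e^{\lambda x}$ for all $\lambda\geq18$, where $S$ is either $\sin2\pi x$ or $1-\cos2\pi x$. Hence $\mathcal{C}$ contains the closed linear span $L$ of these functions. Differentiating with respect to $\lambda$ shows that $S(x)x^me^{18x}\in L$ for all $m\geq0$. As $e^{18x}\R[x]$ is dense in $\Hol$, we obtain $S\,\Hol\subseteq L$ for both functions $S$. The identity
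$$2\sin\pi x=\cos\pi x\,\sin2\pi x+\sin\pi x\,(1-\cos2\pi x)$$
then gives $\sin(\pi x)\,\Hol\subseteq L$. The zeros of $\sin\pi x$ are the integers, they are simple, and none is on the boundary of $D$. So $\sin(\pi x)\,\Hol$ is the set of the functions of $\Hol$ vanishing at the integers of $D$.
\end{proof}

Let $P$ be a real monic polynomial with all its roots inside $D$. A real function which is holomorphic near these roots has a \textit{class} in $\R[x]/(P)$, given by Hermite interpolation. By Cauchy's estimates, taking the class is continuous on $\Hol$.

\begin{lemma}
\label{span}
Suppose that $P$ has no integer root other than 0. There is a finite set of weights, each of them remote or equal to $w_*$, such that every element of $\R[x]/(P)$ is the class of a non-negative linear combination of these weights.
\end{lemma}

\begin{proof}
Consider the convex cone generated by the classes of $w_*$ and of the remote weights. By Lemma \ref{approx}, its closure contains the class of every real polynomial vanishing at the integers of $D$. By the Chinese remainder theorem, these classes fill $\R[x]/(P)$ if $P(0)\neq0$, and they fill the hyperplane of the classes vanishing at 0 if $P(0)=0$. In the second case the classes of $-1$ and $w_*$ lie strictly on opposite sides of this hyperplane. So the cone is dense in both cases. A dense convex subset of a finite-dimensional space is the whole space. Finitely many weights then suffice to express the vectors of a basis and their opposites.
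\end{proof}

So far the coefficients are real numbers, whereas Proposition \ref{linear} requires integers. The gadgets of the first kind fill this gap. For a polynomial $Q=\prod_{j\geq2}(x-j)^{e_j}$, let
$$V_Q=\{A/Q\,|\,A\in\R[x],\ \deg A\leq\deg Q\},$$
and let $K_Q$ be the convex cone generated by the weights lying in $V_Q$.

\begin{proposition}
\label{exact}
The cone $K_Q$ has non-empty interior in $V_Q$. Let $P,h\in\Q[x]$, with $P$ monic and $\deg P\leq\deg Q$, be such that $Ph/Q$ is an interior point of $K_Q$. Put $\ell=\deg Q+1-\deg P$. Then there is an integer $M_0\geq1$ with the following property: for each positive multiple $M$ of $M_0$, there are gadgets $\gamma_1,\dots,\gamma_N$ and a clique factor $U$ such that
$$\chi_{H(\gamma_1,\dots,\gamma_N)}=U\cdot P\cdot(x^\ell+Mh).$$
\end{proposition}

\begin{proof}
Let $W$ be the additive monoid generated by the weights lying in $V_Q$. The group $W-W$ contains $1$. Through the weights $\alpha_{j-2,r,k}$, it thus contains
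$$\frac1{r+1}\Bigl(1+\frac1{x-j}\Bigr)^k\qquad\text{for all } j\geq2,\ r\geq0,\ 0\leq k\leq e_j.$$
By partial fractions, $W-W$ is the set of all rational points of $V_Q$. In particular the weights span $V_Q$, which proves the first assertion. Note also that every rational point of $K_Q$ has a positive integer multiple in $W$. Indeed, by Carath\'eodory's theorem it is a non-negative combination of linearly independent weights, and the coefficients are then rational.

Put $u=Ph/Q$ and $v=Px^\ell/Q-x$. Both are rational points of $V_Q$. Write $v=v^+-v^-$ with $v^\pm\in W$. Since $u$ is interior, there is an integer $a\geq1$ with $au-v^-\in K_Q$. Choose an integer $a'\geq1$ such that $a'(au-v^-)\in W$ and $a'u\in W$, and let $M_0=aa'$. Then
$$v+M_0u=v^++a'(au-v^-)+(a'-1)v^-\in W,$$
and $M_0u\in W$. Hence $v+Mu$ is a sum of weights for each positive multiple $M$ of $M_0$. Since $x+v+Mu=P\,(x^\ell+Mh)/Q$, Proposition \ref{linear} concludes the proof.
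\end{proof}

We are ready for the main result.

\begin{theorem}[Converse to the reciprocity theorem]
\label{quotient}
For $\varphi\in\Q(x)$, the following are equivalent:
\begin{enumerate}
\item $\varphi$ is admissible,
\item $\varphi=\chi_H/\chi_{H'}$ for two hypergraphs $H$ and $H'$,
\item $\varphi=\chi_H/\chi_{H'}$ for two small hypergraphs $H$ and $H'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 3 implies 2, and 2 implies 1 by Theorem \ref{akt}. Let $\Gr$ be the set of functions satisfying 3. It is a group, by multiplicativity on disjoint unions. By Example \ref{basic}, it contains the clique factors, $x^2-3x+3$ and $x-\frac12$. By Proposition \ref{linear}, it contains $x+g$ for every sum of weights $g$. We must show that it contains every admissible function.

For $d\geq2$ even, let $\mathcal{P}_d$ be the convex set of the real monic polynomials of degree $d$ which are positive at all integers. We first prove the following claim.

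\medskip
\textit{Every $p\in\mathcal{P}_d$ has a neighborhood $\mathcal{N}$, among the real monic polynomials of degree $d$, such that $p'/p''\in\Gr$ for all $p',p''\in\mathcal{N}\cap\Q[x]$.}
\medskip

Take $D$ large enough to contain the roots of $p$ in its interior, and apply Lemma \ref{span} to $p$. Choose $Q$ of degree at least $d$ such that the finitely many weights obtained lie in $V_Q$. Start from any interior point of $K_Q$ and add a non-negative combination of these weights, so as to cancel its class modulo $p$. The result is still an interior point of $K_Q$, and it has the form $ph/Q$ with $h\in\R[x]$ and $\deg h\leq\deg Q-d$.

By continuity, there are a neighborhood $\mathcal{N}$ of $p$ and a polynomial $h'\in\Q[x]$ close to $h$ such that $p'h'/Q$ is interior to $K_Q$ for every $p'\in\mathcal{N}$. Let $p',p''\in\mathcal{N}\cap\Q[x]$. Apply Proposition \ref{exact} to $(p',h')$ and to $(p'',h')$, with a common value of $M$. Both $p'(x^\ell+Mh')$ and $p''(x^\ell+Mh')$ belong to $\Gr$, hence so does their quotient. This proves the claim.

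Now let $p\in\mathcal{P}_d\cap\Q[x]$. The segment from $p$ to $(x^2-3x+3)^{d/2}$ lies in $\mathcal{P}_d$. It is compact and connected, and its rational points are dense in it. By the claim, all these rational points are in the same coset of $\Gr$. Therefore $\Gr$ contains every monic polynomial of $\Q[x]$ which is positive at all integers.

It remains to reduce to this case. If $\varphi=P/P'$ is admissible and in lowest terms, then $PP'$ and $P'^2$ are admissible polynomials with quotient $\varphi$. So it is enough to treat an admissible polynomial $p$. After division by a clique factor, we can assume that $p$ has no integer root. It has constant sign on the negative integers, and we remove its other sign changes by multiplying it with elements of $\Gr$.
\begin{itemize}
\item The function $x+w_*\in\Gr$ is negative at $-1$ and positive at 0. Removing its zeros and poles at positive integers leaves a polynomial $s\in\Gr$ without integer root and with $s(-1)s(0)<0$. Replacing $p$ by $ps$ if necessary, we can assume that $p(-1)p(0)>0$.
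\item For $j\geq1$ we have $x-j-\frac12=x+\alpha_{0,1,0}+(j-1)\alpha_{1,0,0}\in\Gr$, and $x-\frac12\in\Gr$ as well. We multiply $p$ by $x-j-\frac12$ for each of the finitely many $j\geq0$ with $p(j)p(j+1)<0$.
\end{itemize}
The resulting monic polynomial has constant sign on $\Z$. It is thus positive there, and belongs to $\Gr$. Hence $p\in\Gr$.
\end{proof}

\begin{corollary}
\label{roots}
A non-zero polynomial $p\in\Q[x]$ divides the basic invariant of some hypergraph if and only if it has no negative integer root. The hypergraph can be chosen small. In particular, a complex number is a root of some $\chi_H$ if and only if it is algebraic and is not a negative integer.
\end{corollary}

\begin{proof}
The conditions are necessary because $\chi_H$ is admissible. Conversely, if $p$ is monic without negative integer root, then $p^2$ is admissible and Theorem \ref{quotient} gives $\chi_H=p^2\chi_{H'}$. For the last assertion, take for $p$ a minimal polynomial.
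\end{proof}

Theorem \ref{quotient} gives no control on the other roots of $\chi_H$. Our second theorem provides such a control in any bounded region.

\begin{theorem}
\label{local}
For a monic polynomial $p\in\Q[x]$, the following are equivalent:
\begin{enumerate}
\item $p$ is admissible,
\item for every $R>0$ there is a small hypergraph $H$ such that $\chi_H=pq$, where $q$ is a polynomial whose roots of modulus at most $R$ are all non-negative integers.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume 2. Since $q$ has constant sign on $[-R,0)$, Theorem \ref{akt} shows that the numbers $p(-n)$, for $1\leq n\leq R$, are non-zero and of the same sign. As $R$ is arbitrary, this is the sign of $p$ near $-\infty$, and $p$ is admissible.

Assume 1. Non-negative integer roots can be supplied by taking a disjoint union with complete graphs, so we can suppose that $p$ has no integer root. Let $P$ be the one of $xp$ and $x^2p$ for which $\hat P=(-1)^{\deg P}P$ is positive at 1. Then $\hat P$ is positive at every negative integer too. We can suppose that $R\geq 2$ is an integer larger than the moduli of the roots of $P$. Let $D$ be as above.

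We first build a combination of weights having suitable signs at the integers of $D$. Choose successively integers $e_2,\dots,e_R>k_*$ such that
$$(-1)^{e_2+\dots+e_j}\hat P(j)<0\qquad\text{for }2\leq j\leq R,$$
and put
$$Q_1=\prod_{j=2}^R(j-x)^{e_j},\qquad g_0=c\,w_*+\sum_{j=2}^R\alpha_{j-2,0,e_j}.$$
Each $\alpha_{j-2,0,e_j}=\bigl(\frac{x-j+1}{x-j}\bigr)^{e_j}-(j-1)$ is negative on $(-\infty,1]$. By Lemma \ref{star}, we can therefore choose $c>0$ such that $g_0(0)=0$, and $g_0$ is negative at 1 and at the negative integers. Near an integer $j\in[2,R]$ we have $g_0\sim(x-j)^{-e_j}$, because the pole of $w_*$ has order at most $k_*$. Thus $Q_1g_0$ has the sign $(-1)^{e_2+\dots+e_j}$ at $j$. It follows that
$$\psi=-Q_1g_0/\hat P$$
is regular and positive at every non-zero integer of $D$.

By Hermite interpolation of $\log\psi$, there is a real polynomial $\theta$ such that $e^\theta-\psi$ vanishes at the non-zero integers of $D$, and to order at least $e_j+1$ at each $j\in[2,R]$. Put $\Phi=-\hat Pe^\theta$. The zeros of this entire function are those of $P$. The function
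$$\Phi/Q_1-g_0=-\hat P\,(e^\theta-\psi)/Q_1$$
belongs to $\Hol$ and vanishes at every integer of $D$; at 0 this holds because $\Phi(0)=g_0(0)=0$.

Fix a finite set $\Sigma$ of weights given by Lemma \ref{span} for $P$, and let $\eta>0$. In what follows the implied constants do not depend on $\eta$. By Lemma \ref{approx}, we can add to $g_0$ a non-negative combination of remote weights and obtain a function $g$ with $\|Q_1g-\Phi\|<\eta$. Choose $Q=\pm Q_1Q_2$, of degree at least $\deg P$ and with $Q_2$ having no root in $D$, such that $V_Q$ contains $\Sigma$ and all the weights used in $g$. Let $u_0$ be an interior point of $K_Q$, scaled so that $\|Q_1u_0\|<\eta$.

The class of $\Phi$ modulo $P$ is zero and $Q_1$ is invertible modulo $P$. So the class of $g+u_0$ is $O(\eta)$. We cancel it by adding a combination of elements of $\Sigma$ with non-negative coefficients of size $O(\eta)$. This produces an interior point $u=Ph/Q$ of $K_Q$, with $h\in\R[x]$ and $\|Q_1u-\Phi\|=O(\eta)$. For $\eta$ small enough, Rouch\'e's theorem shows that $Q_1u=\pm Ph/Q_2$ has exactly $\deg P$ zeros in $D$. Hence $h$ has no zero in $D$.

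Replace $h$ by a nearby polynomial of $\Q[x]$, so that $Ph/Q$ is still interior to $K_Q$ and $h$ still has no zero in $D$. For $M$ large, $x^\ell+Mh$ has no zero in $D$ either. Proposition \ref{exact} now gives a small hypergraph $H$ with $\chi_H=U\cdot P\cdot(x^\ell+Mh)$, where $U$ is a clique factor. Since $p$ has no integer root, it divides $\chi_H$, and the quotient has the required property.
\end{proof}

\begin{example}
There is a small hypergraph whose only non-integer root of modulus at most $10^6$ is a simple root at $-\frac12$. There is another one for which these roots are exactly $-\frac43$ and $-\frac53$, both simple. The number $-\frac32$ is also a root of a basic invariant, but the interval $(-2,-1)$ then always contains a second root, possibly equal to the first.
\end{example}

\section{Application to other Hopf monoids}

In this section we compare $\chi_H$ with some other polynomial invariants of \cite{AA} and \cite{AKT}. Small hypergraphs are simple, so all the results above hold as they stand in the Hopf monoid of simple hypergraphs.

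\subsection{Generalized permutahedra}

The basic invariant of a generalized permutahedron $\Pi\subset\R^I$ counts the directions $y\in[n]^I$ whose maximal face $\Pi_y$ is a vertex. It is monic of degree $|I|$, and its value at $-n$ is $(-1)^{|I|}$ times the sum, over $y\in[n]^I$, of the number of vertices of $\Pi_y$. See \cite{BJR}, \cite[Section 17]{AA} and \cite{Reh}. When $\Pi$ is the Minkowski sum of the simplices indexed by the edges of $H$, this invariant is $\chi_H$.

\begin{corollary}
The quotients of basic invariants of generalized permutahedra are the admissible functions, and their roots are the algebraic numbers other than the negative integers. Minkowski sums of segments and triangles already give all of them.
\end{corollary}

\begin{proof}
These invariants are admissible by the formula just recalled. The converse statements are Theorem \ref{quotient} and Corollary \ref{roots}.
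\end{proof}

\subsection{Posets, matroids and lattice polytopes}

The same argument applies to any polynomial with a reciprocity theorem.

\begin{corollary}
Let $p$ be the strict order polynomial of a poset, the Billera--Jia--Reiner polynomial of a matroid, or the polynomial counting the lattice points in the relative interiors of the dilates of a lattice polytope. Let $a$ be its leading coefficient. Then $p=a\,\chi_H/\chi_{H'}$ for two small hypergraphs $H$ and $H'$.
\end{corollary}

\begin{proof}
In each case $a>0$ and $(-1)^{\deg p}p(-n)$ counts a non-empty set. This is Stanley's reciprocity for posets, the theorem of \cite{BJR} for matroids, and Ehrhart--Macdonald reciprocity for polytopes; see \cite{AA,Reh}. So $p/a$ is admissible.
\end{proof}

\subsection{Graphs and bounded degree}

Corollary \ref{roots} shows that the integrality of chromatic roots and their zero-free intervals disappear as soon as edges of cardinality 3 are allowed. The hypergraphs used there have large degrees, so it leaves room for an analogue of Sokal's bound \cite{Sok1}. There is no such analogue. Let $L_k$ be the hypergraph over $\{v_0,\dots,v_k,u_1,\dots,u_k\}$ with edges $\{v_{i-1},u_i,v_i\}$ for $1\leq i\leq k$. Each of its vertices is in at most two edges.

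\begin{proposition}
Let $t\in\Z+\frac12$. As $k\to\infty$ through even values, $\chi_{L_k}$ has a real root which tends to $t$.
\end{proposition}

\begin{proof}
Write $\chi_k=\chi_{L_k}$, and let $m_k(j)$ be the number of valid colorings of $L_k$ with $[n]$ in which $v_k$ has color $j$. There are $n-1$ valid colors for $u_k$ if $v_{k-1}$ and $v_k$ have different colors, and $n-j$ if both have color $j$. Hence $m_0(j)=1$ and $m_k(j)=(n-1)\chi_{k-1}(n)+(1-j)m_{k-1}(j)$. Iterating and summing over $j$, we get
$$\chi_k=(-1)^kF_k+(x-1)\sum_{l=0}^{k-1}(-1)^lF_l\,\chi_{k-1-l}.$$

Take $D$ with $t$ in its interior. Put $a_k=k!/(2\pi)^k$ and $\mu_k=\max_{l\leq k}\|\chi_l\|/a_l$. By Lemma \ref{bernoulli} we have $\|F_l\|=O(a_l)$. Since the sums $\sum_l\binom{k-1}{l}^{-1}$ are bounded, we also have $\sum_la_la_{k-1-l}=O(a_k/k)$. Thus
$$\|\chi_k-(-1)^kF_k\|=O(\mu_{k-1}a_k/k).$$
For some constant $C$ and all large $k$, this gives $\mu_k\leq\max(\mu_{k-1},C+\mu_{k-1}/2)$, so the sequence $(\mu_k)$ is bounded. Therefore $\pi\chi_k/a_k-T_k$ tends to 0 on $D$ for even $k$. For these values $T_k=\pm\sin2\pi x$, which changes sign at $t$.
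\end{proof}

\subsection{Other characters}

Let $\zeta$ be a character on the Hopf monoid of hypergraphs. Its invariant $\chi^\zeta_H(n)$ is the sum, over the colorings with $[n]$, of $\prod_i\zeta(H_i)$. Here $H_i$ is the hypergraph on the vertices of color $i$ whose edges are the sets of maximal vertices of the edges of $H$ with largest color $i$ \cite{AKT,Kar}.

\begin{corollary}
Suppose that $\zeta$ is 1 on the hypergraphs whose edges all have cardinality 1, and 0 on those which have an edge of cardinality 2. Then every algebraic number other than a negative integer is a root of $\chi^\zeta_H$ for some small hypergraph $H$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{local} to the square of the minimal polynomial. Its proof gives a disjoint union $H$ of complete graphs and of a hypergraph $H(\gamma_1,\dots,\gamma_N)$. Every triple of $H$ contains a pair which is an edge. So in any non-valid coloring some edge has exactly two maximal vertices, and the coloring contributes 0. Valid colorings contribute 1. Hence $\chi^\zeta_H=\chi_H$.
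\end{proof}

\bigskip
\bigskip
\noindent{\bf Concluding remarks}

We have determined the group generated by the basic invariants and the set of their roots, but not the set of the polynomials $\chi_H$ themselves. Theorems \ref{quotient} and \ref{local} suggest a common strengthening which we have not proved: is every admissible polynomial equal to some $\chi_H$ up to a clique factor? We also give no bound on the size of $H$ in terms of $p$.

Our hypergraphs are not building sets, and adding the unions of intersecting edges destroys the factorization of Proposition \ref{linear}. It would be interesting to know whether Corollary \ref{roots} holds in the sub-monoid of building sets, or for simple graphs with ripping and sewing.

\end{document}
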